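\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\add}{add}
\newcommand{\dimv}{\mathbf{dim}\,}
\newcommand{\wh}{\widehat}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\SN}{\mathcal S_{[N]}}

\begin{document}
\title[Desingularized quiver Grassmannians]{Irreducibility and exceptional divisors of desingularized quiver Grassmannians}
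\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quiver Grassmannians used by Cerulli Irelli, Feigin and Reineke to desingularize quiver Grassmannians of Dynkin type are shown to be irreducible, as they conjectured. The exceptional divisors of the desingularization are classified, which decides exactly when it is an isomorphism over the smooth locus and answers their question on generalized degenerate flag varieties.
\end{abstract}
\maketitle

\section{Introduction}

The subrepresentations of dimension vector $\be$ of a quiver representation $M$ form a projective variety, the quiver Grassmannian $\Gr_\be(M)$. For arbitrary quivers every projective variety occurs in this way \cite{Re}. For Dynkin quivers much more can be said, although the varieties are usually reducible and singular. The best known examples are the varieties $\Gr_{\dimv P}(P\oplus I)$ with $P$ projective and $I$ injective, which generalize the degenerate flag varieties \cite{CFR1}.

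Extending a construction of Feigin and Finkelberg \cite{FF}, Cerulli Irelli, Feigin and Reineke \cite{CFR} attached to a Dynkin quiver an algebra $B$ and a functor $M\mapsto\wh M$ to $B$-modules. An irreducible component of $\Gr_\be(M)$ is the closure $C_N$ of the set $\SN$ of subrepresentations of some isomorphism type $N$, and there is a projective map
$$\pi:Y_N=\Gr_{\dimv\wh N}(\wh M)\longrightarrow \Gr_\be(M).$$
Their main theorem \cite[Theorem 7.5]{CFR} says that $Y_N$ is smooth and equidimensional, that the image of $\pi$ contains $C_N$, and that $\pi$ is one-to-one over $\SN$. The construction was extended to iterated tilted algebras by Keller and Scherotzke \cite{KS}, to all representation-finite algebras by Crawley-Boevey and Sauter \cite{CBS}, and to gen-finite modules by Pressland and Sauter \cite{PS}.

Two problems were left open in \cite{CFR}. First, in all these papers the desingularization is obtained by selecting a component of $Y_N$. It is conjectured in \cite[Remark 7.8]{CFR} that $Y_N$ is irreducible, and an analogous conjecture is made in \cite{KS}. Second, $\pi$ may modify smooth points. This does not happen for degenerate flag varieties \cite{CFR2}. Type $A_2$ is worked out in \cite[Section 8.3]{CFR}, where it is asked whether $\pi$ is one-to-one over the smooth locus of $\Gr_{\dimv P}(P\oplus I)$ for every Dynkin quiver.

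We solve both problems. For every representation-finite algebra and every submodule $N\subset M$, the variety $Y_N$ is irreducible and $\pi$ is a desingularization of $C_N$ (Theorem \ref{irr}). Irreducibility also holds in the settings of the desingularization theorems of \cite{KS} and \cite{PS}.

The main result (Theorem \ref{main}) solves the second problem for every component of every quiver Grassmannian of Dynkin type. Call an indecomposable $X$ exchangeable if it is not a direct summand of $N$, and there are submodules $K\subset N'\subset M$ and $X'\subset M$ with $N'\simeq N$, $N'/K\simeq X\simeq X'$ and $K\cap X'=0$. The prime divisors of $Y_N$ outside $\pi^{-1}(\SN)$ correspond bijectively to the exchangeable $X$. If $V$ is the quotient of $M$ by a general point of $C_N$, the image of the divisor attached to $X$ has codimension $1+\delta(X)$, where
$$\delta(X)=\dim\Hom(X,N)+\dim\Hom(X,V)-\dim\Hom(X,M),$$
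and this image always meets the smooth locus of $C_N$. Consequently $C_N$ is regular in codimension one, and \emph{$\pi$ is an isomorphism over the smooth locus of $C_N$ if and only if $\delta(X)=0$ for all exchangeable $X$}. The condition holds whenever $N$ is a direct summand of $M$. In particular the question of \cite{CFR} has a positive answer. For $\Gr_{\dimv P}(P\oplus I)$ the map $\pi$ is moreover crepant (Corollary \ref{crepant}).

The closest earlier result on irreducibility is \cite[Proposition 38]{CEFR}, on rigid representations of quivers without relations. It has been invoked for particular quivers with relations in \cite[Remark 5.4]{FLP} and \cite[Corollary 4.6]{Ie}. However, $\wh M$ is in general rigid only over $B$, and not over the path algebra of its quiver. We use instead a decomposition of the diagonal as in \cite{ES,CEFR}, together with an idea of Mukai for deducing connectedness (see \cite[Section 4]{KLS}).

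The divisors are found by parametrizing $Y_N$ by exact sequences of the kind introduced by Riedtmann \cite{Ri} and Zwara \cite{Zw1}. Their images are studied with bundles of homomorphisms, in the manner of Bongartz \cite{Bo}. The analogue of regularity in codimension one for orbit closures is due to Zwara \cite{Zw2}. Our criterion concerns the map $\pi$: when it fails, we do not construct another desingularization preserving the smooth locus.

Section \ref{s2} recalls the algebra $B$. Section \ref{s3} proves irreducibility, and Section \ref{s4} gives the parametrization. The main theorem is proved in Section \ref{s5}. Section \ref{s6} computes the canonical bundle and derives a sufficient criterion valid for all representation-finite algebras. Section \ref{s7} contains examples.

\section{Reminder on the algebra $B$ and on quiver Grassmannians}\label{s2}

The field $k$ is algebraically closed, of any characteristic. Algebras are basic and finite dimensional, and modules are finite dimensional. We write $[X,Y]=\dim\Hom(X,Y)$, and $\mu_Z(X)$ for the multiplicity of an indecomposable $Z$ as a direct summand of $X$. For an algebra of finite global dimension, $\langle\_,\_\rangle$ is the Euler form and $\bs_x$ is the dimension vector of the simple module at a vertex $x$.

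Let $A$ be representation-finite, and let $B$ be its projective quotient algebra \cite{CBS}. For the path algebra of a Dynkin quiver $\mathcal Q$ this is the algebra $B_{\mathcal Q}$ of \cite{CFR}. It has a vertex $[i]$ for each vertex $i$ of $A$, and a vertex $[Z]$ for each non-projective indecomposable $A$-module $Z$. Restriction to the vertices $[i]$ is an exact functor $\res$ from $B$-modules to $A$-modules. A $B$-module is called stable (resp.\ costable) if it has no non-zero submodule (resp.\ quotient) with zero restriction. There is a $k$-linear functor $X\mapsto\wh X$ from $A$-modules to $B$-modules with the following properties; see \cite[Sections 4--6]{CFR} for Dynkin quivers and \cite{CBS} in general.

\begin{enumerate}
\item[(B1)] The global dimension of $B$ is at most two. Each $\wh X$ has projective and injective dimension at most one, and $\Ext^1(\wh X,\wh Y)=0$ for all $X,Y$.
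\item[(B2)] The functor is fully faithful and preserves injections and surjections, and $\res\wh X\simeq X$ naturally.
\item[(B3)] Its essential image consists of the modules which are stable and costable.
\item[(B4)] We have $\dim\wh X_{[Z]}=[Q_Z,X]-[Z,X]$, where $Q_Z$ is the projective cover of $Z$.
\end{enumerate}

In particular $\langle\dimv\wh X,\dimv\wh Y\rangle=[X,Y]$. Let $E$ be the direct sum of all indecomposable $A$-modules. The number of indecomposable summands of $\wh E$ is the number of vertices of $B$, so $\wh E$ is a tilting and cotilting module. Tilting theory \cite[VI]{ASS} gives:

\begin{enumerate}
\item[(B5)] The vectors $\dimv\wh Z$, for $Z$ indecomposable, are linearly independent. A $B$-module $G$ with $\Ext^1(G,\wh E)=0$ embeds into a power of $\wh E$, and is therefore stable.
\end{enumerate}

For $U\subset M$, the submodule $\wh U\subset\wh M$ is generated by $U$, since it is costable. Hence it lies in every submodule $F\subset\wh M$ with $\res F=U$.

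Suppose that $N$ embeds into $M$, and put $\be=\dimv N$. The set $\SN\subset\Gr_\be(M)$ of submodules isomorphic to $N$ is locally closed and irreducible. It has dimension $[N,M]-[N,N]$, being the set of $\Aut(N)$-orbits of embeddings. We denote its closure, with the reduced structure, by $C_N$. We call $N$ \emph{generic} if $C_N$ is an irreducible component of $\Gr_\be(M)$; equivalently, if $\SN$ contains a non-empty open subset of $\Gr_\be(M)$. Every component arises from a generic $N$. We put
$$Y_N=\Gr_{\dimv\wh N}(\wh M),\qquad \pi:Y_N\to\Gr_\be(M),\quad F\mapsto\res F.$$

We use two standard geometric facts. For two families of modules over a reduced variety, the dimension of the homomorphism space is upper semicontinuous; if it is constant, these spaces form a vector bundle. The second fact concerns a projective birational morphism $\pi:Y\to C$ of irreducible varieties. A prime divisor of $Y$ is called \emph{exceptional} if its image has codimension at least two. By van der Waerden's purity theorem \cite[II.4.4]{Sh}, $\pi$ is an isomorphism over a neighbourhood of each smooth point of $C$ which is not in the image of an exceptional divisor.

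\section{Irreducibility of the desingularization}\label{s3}

We begin under the hypotheses of \cite[Proposition 7.1]{CFR}. Let $R$ be an algebra of global dimension at most two. Let $T$ be an $R$-module of dimension vector $\bt$, with projective and injective dimension at most one and $\Ext^1(T,T)=0$.

\begin{lem}\label{van}
For any two submodules $F,F'\subset T$ we have $\Ext^i(F,T/F')=0$ for all $i\geq1$.
\end{lem}

\begin{proof}
Since $\Ext^3$ vanishes, $\Ext^2(F,\_)$ is a quotient of $\Ext^2(T,\_)=0$. For $i=1$ use the exact sequences
\begin{gather*}
0=\Ext^1(T,T)\to\Ext^1(F,T)\to\Ext^2(T/F,T)=0,\\
\Ext^1(F,T)\to\Ext^1(F,T/F')\to\Ext^2(F,F')=0.\qedhere
\end{gather*}
\end{proof}

Assume that $Y=\Gr_\bff(T)$ is non-empty. By \cite[Proposition 7.1]{CFR} it is a smooth scheme. Its tangent space at $F$ is $\Hom(F,T/F)$, so it has pure dimension $n=\langle\bff,\bt-\bff\rangle$. For a vertex $x$, let $\mathcal F_x$ and $\mathcal G_x$ be the tautological bundles on $Y$ with fibres $F_x$ and $T_x/F_x$.

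\begin{prop}\label{diag}
The variety $Y$ is irreducible, and its Chow ring is generated by the Chern classes of the $\mathcal F_x$. In the Grothendieck group of $Y$, the tangent bundle has class $\sum_{x,y}\langle\bs_x,\bs_y\rangle[\mathcal F_x^*\otimes\mathcal G_y]$.
\end{prop}

\begin{proof}
The bimodule $R$ has a finite resolution by direct sums of bimodules $Re_y\otimes e_xR$, see \cite{Ha}. Tensoring it with $F$ and applying $\Hom_R(\_,G)$ gives a finite complex, functorial in $F$ and $G$, which computes $\Ext^*(F,G)$. Its terms are direct sums of spaces $\Hom_k(F_x,G_y)$. Taking $F$ and $G$ simple shows that the alternating sum of the multiplicities of $\Hom_k(F_x,G_y)$ is $\langle\bs_x,\bs_y\rangle$.

Letting $(F,F')$ vary and taking $G=T/F'$, we obtain a complex of vector bundles on $Y\times Y$. By Lemma \ref{van} its fibres are exact in positive degrees. Thus its zeroth cohomology $\mathcal E$ is a vector bundle of rank $n$ with fibres $\Hom(F,T/F')$, and
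\begin{equation}\label{class}
[\mathcal E]=\sum_{x,y}\langle\bs_x,\bs_y\rangle\,[\mathcal F_x^*\boxtimes\mathcal G_y].
\end{equation}
The composite $F\to T\to T/F'$ is a section of $\mathcal E$. Over any base scheme it vanishes exactly when $F\subset F'$, that is, when $F=F'$. So its zero scheme is the diagonal $\Delta$. Hence $[\Delta]=c_n(\mathcal E)$, and $\mathcal E|_\Delta$ is the normal bundle of $\Delta$. This proves the last claim.

Let $Y_1$ be a connected component of $Y$ and let $F'\in Y$. On $Y_1\times\{F'\}$ the section vanishes at one reduced point if $F'\in Y_1$, and nowhere otherwise. So $c_n(\mathcal E|_{Y_1\times\{F'\}})$ has degree $1$ in the first case and degree $0$ in the second. By \eqref{class} this degree is independent of $F'$. Therefore $Y=Y_1$, and $Y$ is irreducible because it is smooth.

Finally, \eqref{class} gives $[\Delta]=\sum_j\alpha_j\times\beta_j$, where the $\alpha_j,\beta_j$ are integral polynomials in the Chern classes of the $\mathcal F_x$. The diagonal acts as the identity correspondence, so every class $\gamma$ equals $\sum_j\deg(\gamma\alpha_j)\beta_j$.
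\end{proof}

\begin{thm}\label{irr}
Let $A$ be representation-finite. Every non-empty quiver Grassmannian of $\wh M$ is smooth and irreducible. For every $N$ which embeds into $M$, generic or not, the image of $\pi:Y_N\to\Gr_\be(M)$ is $C_N$, and $\pi:Y_N\to C_N$ is an isomorphism over $\SN$.
\end{thm}

\begin{proof}
The first claim follows from (B1) and Proposition \ref{diag}. The only point over $U\in\SN$ is $\wh U$. Thus $\pi(Y_N)$ is an irreducible closed set containing $C_N$. It equals $C_N$ because $\dim Y_N=[N,M]-[N,N]=\dim C_N$.

The differential of $\pi$ at $\wh U$ is the restriction map $\Hom(\wh U,\wh M/\wh U)\to\Hom(U,M/U)$. It is injective since $U$ generates $\wh U$. So the fibre over $U$ is a reduced point, and the proper map $\pi$ is a closed immersion over a neighbourhood of $U$. As it maps onto the reduced variety $C_N$, it is an isomorphism there.
\end{proof}

In particular the conjecture of \cite[Remark 7.8]{CFR} holds, for all representation-finite algebras:

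\begin{cor}
The map $\bigsqcup_N\Gr_{\dimv\wh N}(\wh M)\to\Gr_\be(M)$, where $N$ runs over the generic isomorphism types of dimension vector $\be$, is a desingularization.
\end{cor}

\begin{rem}
Keller and Scherotzke work with a finite dimensional module $T=K_{LR}(M)$ over a Nakajima category, which their desingularization theorem assumes to be rigid. They conjecture that the bistable (stable and costable) submodules are dense in the Grassmannians of $T$ occurring there. The remaining homological hypotheses of this section are verified in \cite[Section 3]{KS}. The category is directed, so we may pass to a finite convex set of vertices containing the support of $T$ without changing extension groups. By Proposition \ref{diag} these Grassmannians are irreducible. The bistable submodules are those generated by their restriction, and they form a non-empty open subset. Thus the conjecture holds.
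\end{rem}

\section{A parametrization by exact sequences}\label{s4}

Let $X_0,X_1$ be $A$-modules and put $\bff=\dimv\wh X_0-\dimv\wh X_1$. Let
$$\Omega\subset\Hom(X_0,X_1)\oplus\Hom(X_0,M)$$
be the open set of pairs $(a,b)$ such that $a$ is surjective and $(a,b):X_0\to X_1\oplus M$ is injective. By (B2), $\wh a$ is then surjective and $\wh b$ is injective on $\Ker\wh a$. We obtain a morphism
$$\rho:\Omega\to\Gr_\bff(\wh M),\qquad (a,b)\mapsto\wh b(\Ker\wh a),$$
with $\res\rho(a,b)=b(\Ker a)$.

\begin{prop}\label{param}
Suppose that $\Gr_\bff(\wh M)$ is non-empty. Then $X_0$ and $X_1$ can be chosen so that $\rho$ is surjective and $E$ is a direct summand of $X_1$. Every fibre of $\rho$ has dimension at most $\dim\Omega-\dim\Gr_\bff(\wh M)$.
\end{prop}

\begin{proof}
Let $F\in\Gr_\bff(\wh M)$. Lemma \ref{van}, applied to $T=\wh M\oplus\wh E$ and $F'=0$, shows that $r=[F,\wh E]$ equals $\langle\bff,\dimv\wh E\rangle$. So $X_0=E^r$ is independent of $F$. A basis of $\Hom(F,\wh E)$ defines a map $j:F\to\wh X_0$ through which every map from $F$ to a module $\wh L$ factors. In particular the inclusion $F\subset\wh M$ equals $\wh bj$ for some $b$, and $j$ is injective.

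Let $G$ be the cokernel of $j$. In the exact sequence
$$\Hom(\wh X_0,\wh E)\to\Hom(F,\wh E)\to\Ext^1(G,\wh E)\to\Ext^1(\wh X_0,\wh E)=0$$
the first map is onto, so $G$ is stable by (B5). It is costable as a quotient of $\wh X_0$. Hence $G\simeq\wh X_1$ for some $X_1$, and by (B5) the isomorphism class of $X_1$ depends only on $\bff$. Writing the projection $\wh X_0\to\wh X_1$ as $\wh a$, we get $(a,b)\in\Omega$ and $F=\rho(a,b)$. Surjectivity persists if we add $E$ to both $X_0$ and $X_1$, since we can add $\mathrm{id}_E$ to $a$.

A point $(a,b)\in\rho^{-1}(F)$ determines a map $j\in\Hom(F,\wh X_0)$, the inverse of $\wh b:\Ker\wh a\to F$. Given $j$, the map $a$ is determined up to $\Aut(X_1)$, and $b$ is determined up to $\Hom(X_1,M)\circ a$. Write $\mathbf x_0,\mathbf x_1,\mathbf m$ for the dimension vectors of $\wh X_0,\wh X_1,\wh M$. The fibre has dimension at most
$$\langle\bff,\mathbf x_0\rangle+\langle\mathbf x_1,\mathbf x_1+\mathbf m\rangle
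=\langle\mathbf x_0,\mathbf x_1+\mathbf m\rangle-\langle\bff,\mathbf m-\bff\rangle,$$
which is the asserted bound.
\end{proof}

\begin{rem}
Since $\Omega$ is irreducible, this proves irreducibility again, and the argument covers the Grassmannians of \cite{PS}. There $A$ is arbitrary, and the quotients of powers of $M$ form a category $\add E'$ for some module $E'$. The module $E$ is the sum of $E'$ and the remaining indecomposable injectives. By \cite[Section 2]{PS}, (B2) and (B3) hold, $\wh E$ is cotilting, and $\wh I$ is injective for $I$ injective.

A submodule $F$ of a power of $\wh E$ then has $\Ext^1(F,\wh E)=0$. Hence, for $Z\in\add E$, a two-term injective coresolution of $\wh Z$ computes $[F,\wh Z]$ from $\dimv F$. Run the proof of surjectivity with $E'$ in place of $E$. It gives $\Ext^1(G,\wh{E'})=0$, hence $\Ext^1(G,\wh E)=0$. So $G\simeq\wh X_1$, and $X_1\in\add E'$ because it is a quotient of $X_0$. The numbers $[X_1,Z]$ for $Z\in\add E'$ depend only on $\bff$. They determine $X_1$: the category $\add E'$ is closed under cokernels, so $\End(E')$ has global dimension at most two, and its Cartan matrix is invertible. Thus $\rho$ is again surjective.
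\end{rem}

We return to representation-finite $A$ and take $\bff=\dimv\wh N$. By (B5), the modules in Proposition \ref{param} have the form $X_1=L$ and $X_0=N\oplus L$. For an indecomposable $Z$, a map $a:N\oplus L\to L$ induces a linear map
$$a_Z:k^{\mu_Z(N)+\mu_Z(L)}\to k^{\mu_Z(L)}$$
on the multiplicity spaces $\Hom(Z,\_)/\mathrm{rad}(Z,\_)$. Let $c_Z(a)$ be the dimension of its cokernel.

\begin{lem}\label{corank}
The numbers $c_Z(a)$ depend only on $F=\rho(a,b)$. They all vanish if and only if $\pi(F)\in\SN$.
\end{lem}

\begin{proof}
By (B1) and (B2), the cokernel of $\Hom(\_,N\oplus L)\to\Hom(\_,L)$ is the functor $X\mapsto\Ext^1(\wh X,F)$. The number $c_Z(a)$ is the multiplicity of the simple functor at $Z$ in its top. If all $c_Z(a)$ vanish, the functor is zero, so $a$ splits and $\pi(F)\simeq\Ker a\simeq N$. Conversely, if $\pi(F)\in\SN$, then $F\simeq\wh N$ and the functor is zero.
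\end{proof}

\section{The exceptional divisors}\label{s5}

In this section $A$ is representation-finite and satisfies
\begin{equation}\label{brick}
\End(X)=k\quad\text{and}\quad\Ext^1(X,X)=0\qquad\text{for all indecomposable }X.
\end{equation}
This holds for path algebras of Dynkin quivers, and more generally for representation-directed algebras \cite[IX]{ASS}. We fix a module $N$ which embeds into $M$.

\begin{definition}
Let $X$ be an indecomposable which is not a direct summand of $N$. Let $\Theta_X$ be the set of triples of maps $g:N\to X$, $\varphi:N\to M$, $\psi:X\to M$ such that $g$ is surjective and
$$(\varphi|_{\Ker g},\psi):\Ker g\oplus X\to M$$
is injective. We call $X$ \emph{exchangeable} if $\Theta_X\neq\emptyset$.
\end{definition}

The conditions say that $a=(g,0)$ and $b=(\varphi,\psi)$ form a point of the set $\Omega$ for $X_0=N\oplus X$ and $X_1=X$. Thus $\Theta_X$ is open in a vector space. In particular $\varphi$ is injective for a general triple, so the definition agrees with the one in the introduction. The map $\rho$ restricts to a morphism
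$$\theta_X:\Theta_X\to Y_N,\qquad\text{with}\quad\pi\theta_X(g,\varphi,\psi)=\varphi(\Ker g)\oplus\psi(X).$$
For exchangeable $X$, let $D_X$ be the closure of the image of $\theta_X$, and put $\Sigma_X=\pi(D_X)$.

\begin{prop}\label{div}
The assignment $X\mapsto D_X$ is a bijection from the isomorphism classes of exchangeable modules to the prime divisors of $Y_N$ disjoint from $\pi^{-1}(\SN)$.
\end{prop}

\begin{proof}
Take $\rho:\Omega\to Y_N$ as in Proposition \ref{param}, with $X_0=N\oplus L$ and $X_1=L$. The linear map $a\mapsto(a_Z)_Z$ is onto a product of matrix spaces, and $\mu_Z(L)\geq1$ for all $Z$. Hence the closed set $\Omega_Z\subset\Omega$ given by $c_Z>0$ is empty, or irreducible of codimension $1+\mu_Z(N)$. By Lemma \ref{corank}, the union of the $\Omega_Z$ is the preimage of the closed set $Y_N\setminus\pi^{-1}(\SN)$.

Let $\mu_X(N)=0$. Let $\Omega_X^\circ\subset\Omega_X$ be the dense open subset where $c_X=1$ and all other $c_Z$ vanish. We claim that
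\begin{equation}\label{normal}
\rho(\Omega_X^\circ)=\theta_X(\Theta_X).
\end{equation}
Write $L=X\oplus L'$. Adding $\mathrm{id}_{L'}$ to $(g,0)$ proves one inclusion. For the other, let $(a,b)\in\Omega_X^\circ$. Choose a split surjection $q:L\to L'$ such that the kernel of $q_X$ is a complement to the image of $a_X$. Then $qa$ is onto on all multiplicity spaces, so it has a section $\sigma$. With respect to the decompositions
$$X_0=\Ker(qa)\oplus\sigma(L'),\qquad L=\Ker q\oplus a\sigma(L'),$$
the map $a$ is the direct sum of a surjection $a':N\oplus X\to X$ and an isomorphism. The component $X\to X$ of $a'$ is not invertible because $c_X(a)=1$, so it is zero by \eqref{brick}. Thus $a'=(g,0)$, which proves \eqref{normal}.

So $\Omega_X$ is non-empty exactly when $X$ is exchangeable, and then $D_X$ is the closure of $\rho(\Omega_X)$. It is disjoint from $\pi^{-1}(\SN)$. Its dimension is at least $\dim Y_N-1$ by the bound on the fibres of $\rho$, so it is a prime divisor. The numbers $c_Z$ at a general point of $D_X$ determine $X$.

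Conversely, let $D$ be a prime divisor disjoint from $\pi^{-1}(\SN)$. Since $Y_N$ is smooth and $\rho$ is surjective, $\rho^{-1}(D)$ has pure codimension one, and one of its components dominates $D$. This component lies in some $\Omega_X$, hence equals it. Then $\mu_X(N)=0$ and $D=D_X$.
\end{proof}

From now on in this section, let $N$ be generic. Only finitely many isomorphism types of quotients of $M$ exist. So there are a module $V$ and a non-empty subset $C^0\subset C_N$, open in $\Gr_\be(M)$, such that $U\simeq N$ and $M/U\simeq V$ for all $U\in C^0$. We put
$$\delta(X)=[X,N]+[X,V]-[X,M].$$
This is the dimension of the cokernel of $\Hom(X,M)\to\Hom(X,M/U)$ for $U\in C^0$.

\begin{prop}\label{centre}
Let $X$ be exchangeable. Then $\Sigma_X$ has codimension $1+\delta(X)$ in $C_N$, and a general point of $\Sigma_X$ is a smooth point of $C_N$.
\end{prop}

\begin{proof}
We describe a submodule together with a surjection onto $X$ in two ways. Put $h=[N,X]$. Since $\SN$ is dense in $C_N$, semicontinuity shows that
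$$C^1=\{U\in C_N:[U,X]=h\}$$
is an open subset containing $\SN$. Let $\mathcal P$ be the variety of pairs $(U,g)$ with $U\in C^1$ and $g:U\to X$ surjective. It is open in a vector bundle of rank $h$ over $C^1$. So it is reduced and irreducible, and the projection $p:\mathcal P\to C^1$ is smooth. The open subset $p^{-1}(C^0)$ is non-empty.

Consider $\kappa:\mathcal P\to\Gr_{\be-\dimv X}(M)$, $(U,g)\mapsto\Ker g$. Choose a smooth dense open subset $W$ of $\overline{\kappa(\mathcal P)}$ contained in $\kappa(p^{-1}(C^0))$. For every $K\in W$ there are exact sequences
$$0\to K\to N\to X\to0,\qquad 0\to X\to M/K\to V\to0.$$
The first one does not split, since $X$ is not a summand of $N$. Using \eqref{brick} we find
\begin{equation}\label{dims}
[K,X]=h-1,\qquad[X,K]=[X,N],\qquad[X,M/K]=[X,V]+1.
\end{equation}
Thus the spaces $\Hom(X,M/K)$ form a vector bundle over $W$. The maps which lift to $M$ form a subbundle of rank $[X,M]-[X,N]$, hence of corank $1+\delta(X)$. Let $H$ be the open subset of the bundle consisting of the pairs $(K,j)$ with $j$ injective, and let $H'$ be its intersection with the subbundle. The variety $H$ is smooth and irreducible.

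For $(K,j)\in H$, let $U=u(K,j)$ be the preimage of $j(X)$ in $M$, and let $g:U\to X$ be the projection to $U/K$ followed by $j^{-1}$. The set $u^{-1}(C^0)$ is non-empty by the choice of $W$. It is open in $H$ because $C^0$ is open in $\Gr_\be(M)$; this is where we need $N$ to be generic. Hence $u(H)\subset C_N$. Moreover $[U,X]=[K,X]+1=h$ by \eqref{brick} and \eqref{dims}, so $u(H)\subset C^1$. We obtain a morphism
$$H\to\kappa^{-1}(W),\qquad(K,j)\mapsto(U,g).$$
It is an isomorphism: its inverse sends $(U,g)$ to $K=\Ker g$ and the embedding $X\simeq U/K\subset M/K$. So the open subset $\kappa^{-1}(W)$ of $\mathcal P$ is smooth. Since $p$ is smooth, $C_N$ is smooth at every point of $u(H)$, and $\dim H=\dim C_N+h$.

Next we show that $u(H')$ is a dense subset of $\Sigma_X$. Consider the pairs consisting of a surjection $g:N\to X$ and an injection $\varphi:N\to M$. They map onto $p^{-1}(\SN)$ by $(g,\varphi)\mapsto(\varphi(N),g\varphi^{-1})$. Therefore $\varphi(\Ker g)\in W$ is a non-empty open condition on such pairs. The triples with $\varphi$ injective and $\varphi(\Ker g)\in W$ thus form a dense open subset $\Theta'\subset\Theta_X$. A triple in $\Theta'$ gives the point $(K,\psi\bmod K)$ of $H'$, where $K=\varphi(\Ker g)$, and $u$ maps this point to $K\oplus\psi(X)$. By the choice of $W$, every point of $H'$ arises in this way. So $u(H')=\pi\theta_X(\Theta')$ is a dense constructible subset of $\Sigma_X$, and the second claim follows.

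In particular $H'$ is non-empty, of codimension $1+\delta(X)$ in $H$. A point of $H$ lies in $H'$ exactly when the corresponding $g:U\to X$ splits, and for fixed $U$ this is an open condition on $g$. Hence the non-empty fibres of $u|_{H'}$ are open subsets of the $h$-dimensional spaces $\Hom(U,X)$. We conclude that
$$\dim\Sigma_X=\dim H-1-\delta(X)-h=\dim C_N-1-\delta(X).\qedhere$$
\end{proof}

\begin{thm}\label{main}
Let $A$ be the path algebra of a Dynkin quiver, or any representation-finite algebra satisfying \eqref{brick}. Let $C_N$ be an irreducible component of $\Gr_\be(M)$, with desingularization $\pi:Y_N\to C_N$.
\begin{enumerate}
\item The variety $C_N$ is regular in codimension one.
\item The exceptional divisors of $\pi$ are the $D_X$ for the exchangeable $X$ with $\delta(X)>0$.
\item Let $U$ be a smooth point of $C_N$. If $U\in\Sigma_X$ for such an $X$, then $\dim\pi^{-1}(U)\geq\delta(X)$. Otherwise $\pi$ is an isomorphism over a neighbourhood of $U$.
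\item The following are equivalent:
\begin{enumerate}
\item $\pi$ is an isomorphism over the smooth locus of $C_N$;
\item $\pi$ is one-to-one over the smooth locus of $C_N$;
\item $\pi$ has no exceptional divisor;
\item $[X,M]=[X,N]+[X,V]$ for every exchangeable $X$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{irr}, $C_N$ is smooth along $\SN$. A prime divisor of $C_N$ disjoint from $\SN$ is the image of a prime divisor of $Y_N$, so it is some $\Sigma_X$ by Proposition \ref{div}. Now (1) and (2) follow from Propositions \ref{div} and \ref{centre}.

Every fibre of $D_X\to\Sigma_X$ has dimension at least $\dim D_X-\dim\Sigma_X=\delta(X)$. Together with (2) and the purity theorem, this proves (3).

In (4), conditions (c) and (d) are equivalent by (2), (c) implies (a) by (3), and (a) implies (b). Suppose that $D_X$ is exceptional. By Proposition \ref{centre}, $\Sigma_X$ contains a smooth point of $C_N$, and the fibre over this point is infinite. So (b) implies (c).
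\end{proof}

\begin{cor}\label{split}
Let $A$ be as in the theorem and let $M=N\oplus N'$. Then $C_N$ is an irreducible component of $\Gr_{\dimv N}(M)$, and $\pi$ has no exceptional divisor. A point of $C_N$ is smooth if and only if $\pi$ is an isomorphism over a neighbourhood of it.
\end{cor}

\begin{proof}
The complements of $N'$ form a non-empty open subset of $\Gr_{\dimv N}(M)$, on which $U\simeq N$ and $M/U\simeq N'$. So $N$ is generic, $V\simeq N'$, and $\delta$ vanishes identically. Now apply the theorem and the smoothness of $Y_N$.
\end{proof}

For a Dynkin quiver, $\Gr_{\dimv P}(P\oplus I)$ is reduced and irreducible \cite{CFR1}, so it equals $C_P$. This answers the question of \cite[Section 8.3]{CFR}:

\begin{cor}
For every Dynkin quiver, every projective $P$ and every injective $I$, the desingularization of $\Gr_{\dimv P}(P\oplus I)$ is an isomorphism over the smooth locus.
\end{cor}

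\section{The canonical bundle}\label{s6}

Now $A$ is any representation-finite algebra, and $N$ is any module which embeds into $M$.

\begin{lem}\label{ar}
For a non-projective indecomposable $Z$ and any $A$-module $X$,
$$\langle\dimv\wh X,\bs_{[Z]}\rangle=-\mu_Z(X),\qquad\langle\bs_{[Z]},\dimv\wh X\rangle=-\mu_{\tau Z}(X).$$
\end{lem}

\begin{proof}
The Auslander-Reiten sequence $0\to\tau Z\to Z'\to Z\to0$ gives
$$[X,Z]-[X,Z']+[X,\tau Z]=\mu_Z(X),\qquad[Z,X]-[Z',X]+[\tau Z,X]=\mu_{\tau Z}(X).$$
The first identity and (B4) show that $\bs_{[Z]}=\dimv\wh{Z'}-\dimv\wh Z-\dimv\wh{\tau Z}$. Both claims now follow from $\langle\dimv\wh X,\dimv\wh Y\rangle=[X,Y]$.
\end{proof}

For a vertex $x$ of $B$, put $\lambda_x=\det\mathcal G_x\simeq\det\mathcal F_x^*$. These line bundles on $Y_N$ are globally generated, and the $\lambda_{[i]}$ are pulled back from $C_N$.

\begin{prop}\label{can}
There is a line bundle $\mathcal M$ on $C_N$ such that
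$$\omega_{Y_N}\simeq\pi^*\mathcal M\otimes\bigotimes_Z\lambda_{[Z]}^{\mu_Z(N)+\mu_{\tau Z}(M)-\mu_{\tau Z}(N)},$$
where $Z$ runs over the non-projective indecomposables.
\end{prop}

\begin{proof}
Take determinants in the formula for the tangent bundle in Proposition \ref{diag}. The exponent of $\lambda_x$ in $\omega_{Y_N}$ is
$$-\langle\bs_x,\dimv\wh M-\dimv\wh N\rangle-\langle\dimv\wh N,\bs_x\rangle.$$
For $x=[Z]$ this is evaluated by Lemma \ref{ar}.
\end{proof}

The proof of the next theorem is a form of the usual negativity argument of birational geometry.

\begin{thm}\label{nef}
Suppose that $\mu_{\tau Z}(N)\leq\mu_{\tau Z}(M)+\mu_Z(N)$ for all non-projective indecomposables $Z$; this holds if $N$ is a direct summand of $M$. Then $\omega_{Y_N}$ is generated by its sections locally over $C_N$, and $\pi$ is an isomorphism over the smooth locus of $C_N$.
\end{thm}

\begin{proof}
The first claim follows from Proposition \ref{can}. Let $O\subset C_N$ be a smooth open subset on which $\mathcal M$ and $\omega_O$ are trivial, and put $Y'=\pi^{-1}(O)$. Pulling back a generator of $\omega_O$ gives a section $\sigma$ of $\omega_{Y'}$, which vanishes exactly where $\pi$ is not \'etale.

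Since $O$ is normal and $\pi$ is proper and birational, $\pi$ is an isomorphism outside a subset of $O$ of codimension at least two. So any section of $\omega_{Y'}$ is $\sigma$ times a rational function on $O$ which is regular in codimension one, hence regular. As $\omega_{Y'}$ is globally generated, $\sigma$ vanishes nowhere. Thus $Y'\to O$ is \'etale, proper and birational, hence an isomorphism.
\end{proof}

For the degenerate flag varieties, compare the following with \cite{FF}.

\begin{cor}\label{crepant}
For a Dynkin quiver, the desingularization of $C=\Gr_{\dimv P}(P\oplus I)$ is crepant: $\omega_{Y_P}\simeq\pi^*\omega_C$.
\end{cor}

\begin{proof}
The exponents in Proposition \ref{can} are $\mu_Z(P)+\mu_{\tau Z}(I)$. They vanish because $Z$ is not projective and $\tau Z$ is not injective. So $\omega_{Y_P}\simeq\pi^*\mathcal M$. By \cite{CFR1}, $C$ is a normal local complete intersection. The line bundles $\mathcal M$ and $\omega_C$ agree outside codimension two, hence everywhere.
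\end{proof}

\section{Examples}\label{s7}

\subsection{Type $A_2$}
Let $M$ be a representation of $1\to2$ of dimension vector $(d_1,d_2)$, given by a map of rank $r$. Consider a component of $\Gr_{(e_1,e_2)}(M)$ whose generic subrepresentation and quotient are given by maps of ranks $r'$ and $r''$. A surjection onto a projective splits, so only $S_1$ can be exchangeable. It is so exactly when $r'=e_1>0$ and $r<d_1$. Moreover $\delta(S_1)=r-r'-r''$. Hence $\pi$ modifies the smooth locus of the component if and only if
$$r'=e_1>0\qquad\text{and}\qquad r'+r''<r<d_1.$$
For $(d_1,d_2)=(3,2)$, $r=2$ and $\be=(1,2)$ we get $\delta(S_1)=1$, which recovers the blowup of a point of $\mathbf P^2$ found in \cite[Section 8.2]{CFR}. The inequality of Theorem \ref{nef} reads $r\leq e_1-e_2+d_2$.

\subsection{Blowup of a diagonal}
For the quiver $1\to2\leftarrow3$, take $M=I_2^n$ and $\be=(1,n,1)$ with $n\geq2$. Then $\Gr_\be(M)=\mathbf P^{n-1}\times\mathbf P^{n-1}$, with
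$$N=P_1\oplus P_3\oplus P_2^{n-2},\qquad V=(S_1\oplus S_3)^{n-1}.$$
The modules $S_1$ and $S_3$ do not embed into $M$, and the only exchangeable module is $I_2$. It has $\delta(I_2)=2(n-1)-n=n-2$, and $\Sigma_{I_2}$ is the diagonal. Indeed $Y_N$ parametrizes two lines in $k^n$ and a plane containing them, so it is the blowup of the diagonal.

\subsection{Quadric cones}
In type $A_2$, take $d_1=d_2=n+1$, $r=n\geq3$ and $\be=(1,n)$. The quiver Grassmannian is the hypersurface $\sum_{i=1}^nx_iy_i=0$ in $\mathbf P^n\times\mathbf P^n$, and $\delta(S_1)=n-2$. It has dimension at least five and a single singular point, so it is locally factorial \cite[XI, Corollaire 3.14]{SGA}.

Here every projective desingularization has an exceptional divisor. Otherwise an ample divisor would be the pullback of its image, and the map would be finite, hence an isomorphism. So the absence of exceptional divisors in Corollary \ref{split} cannot be extended to all components by any choice of desingularization.

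\subsection{Dual numbers}
Let $A=k[t]/(t^2)$, $M=A^2$ and $N=A$. The variety $Y_N$ consists of the pairs $(U,\ell)$ of a plane $U\subset M$ and a line $\ell\subset tM$ with $tU\subset\ell\subset U$. It is a surface, and $\pi$ contracts the projective line given by $U=tM$. Nevertheless $\pi$ is an isomorphism over the smooth locus, by Theorem \ref{nef}. Thus hypothesis \eqref{brick} cannot be omitted from Theorem \ref{main}.

\end{document}
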